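\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\large\sc Mixing of nonstationary multivariate count processes:\\ a short proof by superposition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{center}
{\bf Abstract}
\end{center}
Debaly, Neumann and Truquet proved that multivariate Poisson-INGARCH(1,1) and GINAR(1) processes are
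absolutely regular ($\beta$-mixing) at a geometric rate, even if a covariate produces an arbitrarily strong trend.
We give one short and elementary proof for both models.
Given the present state, the future is a sum of independent pieces, most of which die out early.
A single application of the Cauchy--Schwarz inequality shows that the law of such a sum hardly depends on
the number of pieces, and this replaces the stepwise coupling used so far.
The argument also gives more. For the INGARCH model with coefficient matrices $A$ and $B$, the spectral
radius condition $\rho(\sqrt{A}+2\sqrt{B})<1$ is relaxed to the stationarity condition $\rho(A+B)<1$,
and every rate larger than $\sqrt{\rho(A+B)}$ is admissible.

\vspace*{1cm}

\noindent{\sl 2020 Mathematics Subject Classification:} Primary 60G07; secondary 60J80, 62M10.\\
{\sl Short title:} Mixing by superposition.

\newpage
\setcounter{page}{1}

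%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Autoregressive models for counts are well understood in the stationary regime.
Two standard families are the INAR processes, see \citet{AA87}, and the Poisson-INGARCH processes,
see \citet{FLO06} and \citet{FRT09}. Multivariate versions can be found in \citet{Lat97} and \citet{FSTD20}.
For the multivariate INGARCH(1,1) model with coefficient matrices $A$ and $B$, \citet{DT19} obtained
a stationary solution under the condition $\rho(A+B)<1$, where $\rho$ is the spectral radius.
Absolute regularity of stationary univariate Poisson-INGARCH processes goes back to \citet{Neu11}.

Less is known when a covariate drives the counts to infinity.
\citet{DLN22} proved geometric absolute regularity for the univariate linear INGARCH(1,1) process with a trend
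when $A+B<1$, and \citet{LN25} dealt with a log-linear model.
The multivariate case is due to \citet{DNT23}. Their main result, Theorem~2.1, states that the mixing
coefficients of the INGARCH process are $O(\kappa^n)$ for every $\kappa>\rho(\sqrt{A}+2\sqrt{B})$, provided that this
spectral radius is less than one; square roots are taken entry by entry.
Their Theorem~2.3 is the counterpart for GINAR processes, with $2\rho(\sqrt{B})$ as the threshold.
As in \citet{DLN22}, two versions of the process are coupled step by step.
This requires a maximal coupling which preserves order, bounds for the increments of $E\sqrt{X}$
in the Poisson and binomial families, and total variation bounds for both families, the binomial one being
derived from the Berry--Esseen theorem. In the INGARCH case, a further phase of the coupling keeps the two versions
together once they have met.

Here we prove both theorems by a single argument which needs none of these tools.
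We use the fact that independent versions of either process can be added.
This writes the law of the entire future as a product of convolution powers,
and two such powers are compared by the Cauchy--Schwarz inequality.
No extra work is needed to reach the condition $\rho(A+B)<1$, which \citet[Remark~3]{DNT23} could not
attain in the presence of explosive covariates.

Several ingredients are borrowed. Measuring the distance between two independent copies on the square root scale,
and bounding it recursively, is an idea of \citet{DLN22} and \citet{DNT23}.
Our Lemma~\ref{L1} is this step of theirs, carried out with a weighted Hellinger distance.
The additive, or branching, structure is classical. It underlies the thinning representation in \citet{FLO06}
and the cluster representation of \citet{HO74}, from which \citet{CL22} and \citet{BCN23} derived strong mixing of
Hawkes processes. For branching processes with immigration, \citet[Section~2]{LM15} used it to bound the total
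variation distance between the laws for two initial states $x$ and $y$ by a survival probability.
A bound of that kind is of order $|x-y|$, which is too large under a trend.
Our point is that the same structure, combined with a well-known estimate for convolution powers,
gives a bound in terms of $|\sqrt{x}-\sqrt{y}|$.

Section~\ref{S2} contains the models, the superposition property and the two theorems.
These are proved in Section~\ref{S3}, and the estimate for convolution powers is proved in Section~\ref{S4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two models for counts with a trend}

In both models, $(X_t)_{t\in\N_0}$ takes values in $\N_0^d$, and the $(d\times d)$-matrices and the
covariates $Z_t$ have non-negative entries. The law of $Z_t$ may depend on $t$.

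\medskip
\noindent{\bf 1) Poisson-INGARCH(1,1).}
Let $\Poi(\lambda)$ be the law of $d$ independent Poisson variables with mean vector $\lambda\in[0,\infty)^d$.
Put $\F_{-1}=\sigma(\lambda_0)$ and $\F_t=\sigma(\lambda_0,X_0,Z_0,\ldots,X_t,Z_t)$. The model is
\begin{equation}
\label{m1}
X_t\mid\F_{t-1}\,\sim\,\Poi(\lambda_t),\qquad \lambda_{t+1}\,=\,A\lambda_t+BX_t+Z_t,\qquad t\in\N_0,
\end{equation}
where $Z_t$ is independent of $\sigma(\F_{t-1},X_t)$.

\medskip
\noindent{\bf 2) GINAR(1).}
Here $B_{ij}\in[0,1]$, $Z_t$ takes values in $\N_0^d$, and
\begin{equation}
\label{m2}
X_t\,=\,B\circ X_{t-1}+Z_t,\qquad (B\circ X_{t-1})_i\,=\,\sum_{j=1}^d\sum_{s=1}^{X_{t-1,j}}Y_{t,s}^{i,j},\qquad t\in\N.
\end{equation}
The vectors $X_0,Z_1,Z_2,\ldots$ and all variables $Y_{t,s}^{i,j}\sim\Bin(1,B_{ij})$ are mutually independent.
We put $\F_t=\sigma(X_0,\ldots,X_t)$.

\medskip
To treat the two cases together, we define a state $S_t$, its endogenous part $U_t$ and a mean matrix $M$ by
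\begin{equation}
\label{state}
\begin{array}{llll}
S_t=\lambda_{t+1},\quad & U_t=AS_{t-1}+BX_t,\quad & M=A+B\quad & \mbox{in model (\ref{m1})},\\[2pt]
S_t=X_t, & U_t=B\circ S_{t-1}, & M=B & \mbox{in model (\ref{m2})}.
\end{array}
\end{equation}
The set of states is $[0,\infty)^d$ or $\N_0^d$, respectively. For $t\in\N$, the conditional law of $(X_t,S_t)$
given $\F_{t-1}$ depends only on $t$ and $S_{t-1}$, and
\begin{equation}
\label{mean}
S_t\,=\,U_t+Z_t,\qquad E(U_t\mid\F_{t-1})\,=\,MS_{t-1}.
\end{equation}

\subsection{A general bound for the mixing coefficients}

For $\sigma$-algebras ${\mathcal A}_1$ and ${\mathcal A}_2$, let
$\beta({\mathcal A}_1,{\mathcal A}_2)=E\sup_{C\in{\mathcal A}_2}|P(C\mid{\mathcal A}_1)-P(C)|$.
The count process is absolutely regular if $\beta^X(n)=\sup_{k\in\N_0}\beta^X(k,n)$ tends to zero, where
\[
\beta^X(k,n)\,=\,\beta\big(\sigma(X_0,\ldots,X_k),\,\sigma(X_{k+n},X_{k+n+1},\ldots)\big).
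\]
We view $(X_{k+n},X_{k+n+1},\ldots)$ as an element of the additive group $G=(\Z^d)^{\N}$, equipped with the
product $\sigma$-algebra. For distributions on $G$, we write $*$ for convolution and
$d_{TV}(\nu,\nu')=\sup_C|\nu(C)-\nu'(C)|$. Exchanging one factor at a time gives the usual inequality
\begin{equation}
\label{conv}
d_{TV}(\nu_1*\nu_2,\,\nu_1'*\nu_2')\,\leq\,d_{TV}(\nu_1,\nu_1')+d_{TV}(\nu_2,\nu_2').
\end{equation}

Fix $k\in\N_0$ and $n\in\N$. By a \emph{run from $x$} we mean the sequence $((X_t,S_t))_{t>k}$ which the model
generates from the state $S_k=x$. Consider two laws of $(X_{k+n},X_{k+n+1},\ldots)$:
\begin{itemize}
\item $Q_x$, its law in a run from $x$ with all covariates replaced by zero;
\item $R$, its law in a run from $0$ with the covariates $Z_{k+1},Z_{k+2},\ldots$.
\end{itemize}
Take two independent runs, one from $x$ without covariates, and one from $y$ with or without covariates.
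\emph{Their sum is a run from $x+y$ with the covariates of the second.}
To see this, condition on the past of both runs and let $u$ and $v$ be their current states.
In model (\ref{m1}), the next two count vectors are independent with laws $\Poi(u)$ and $\Poi(v)$,
so their sum has law $\Poi(u+v)$, and the update of the state is linear.
In model (\ref{m2}), the sum of independent versions of $B\circ u$ and $B\circ v$ is by definition a version of $B\circ(u+v)$.
In either case the sum makes the correct transition. It follows that
\begin{equation}
\label{super}
Q_{x+y}\,=\,Q_x*Q_y\qquad\mbox{and}\qquad (X_{k+n},X_{k+n+1},\ldots)\mid\F_k\;\sim\;Q_{S_k}*R.
\end{equation}

From now on, primes on random variables refer to an independent copy of the whole process.
The unconditional law of $(X_{k+n},X_{k+n+1},\ldots)$ is the mixture $E[Q_{S_k'}*R]$.
Since $\sigma(X_0,\ldots,X_k)\subseteq\F_k$, convexity of $d_{TV}$ and (\ref{conv}) yield
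\begin{equation}
\label{beta}
\beta^X(k,n)\,\leq\,E\,d_{TV}\big(Q_{S_k}*R,\,Q_{S_k'}*R\big)\,\leq\,E\,d_{TV}\big(Q_{S_k},Q_{S_k'}\big).
\end{equation}
The future covariates have now disappeared. It remains to show that $\sqrt{S_k}-\sqrt{S_k'}$ is bounded in mean,
and that $Q_x$ varies slowly as a function of $\sqrt{x}$.

\subsection{Absolute regularity in the two models}

\subsubsection{The INGARCH(1,1) process}

We work under the following condition, for $i=1,\ldots,d$.
\begin{itemize}
\item[{\bf (A1)}]
\begin{itemize}
\item[(i)] $\rho(A+B)<1$,
\item[(ii)] $E\sqrt{\lambda_{0,i}}<\infty$,
\item[(iii)] $\sup_{t\in\N_0}E\big|\sqrt{Z_{t,i}}-E\sqrt{Z_{t,i}}\big|<\infty$.
\end{itemize}
\end{itemize}
Part (iii) presupposes that each $E\sqrt{Z_{t,i}}$ is finite, but it does not restrict the growth of these means.

\begin{thm}
\label{T1}
Under (\ref{m1}) and (A1), the process $(X_t)_{t\in\N_0}$ is absolutely regular, and
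\[
\beta^X(n)\,=\,O(\kappa^n)\qquad\mbox{for every }\kappa>\sqrt{\rho(A+B)}.
\]
\end{thm}

\begin{rem}
\label{R1}
This contains Theorem~2.1 of \citet{DNT23}, by a comparison which also appears in their Remark~4.
Let $D=\sqrt{A}+2\sqrt{B}$, so that $M_{ij}\leq D_{ij}^2$. For non-negative numbers, the sum of the squares is
at most the square of the sum. Hence $(M^s)_{ij}\leq((D^s)_{ij})^2$ for all $s\in\N$, and Gelfand's formula
$\rho(M)=\lim_{s\to\infty}\|M^s\|^{1/s}$ gives
\begin{equation}
\label{compare}
\sqrt{\rho(A+B)}\,\leq\,\rho\big(\sqrt{A}+2\sqrt{B}\big).
\end{equation}
Thus their assumption $\rho(D)<1$ implies (A1)(i), and every $\kappa>\rho(D)$ is admissible in Theorem~\ref{T1}.
Conditions (ii) and (iii) are theirs. (They display (iii) and the Poisson assumption for $t\geq1$, but the proof of
their Lemma~4.1 uses both at $t=0$ as well. We need the case $t=0$ only to ensure that $E\sqrt{\lambda_{1,i}}<\infty$.)
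\end{rem}

\subsubsection{The GINAR(1) process}

The corresponding condition, again for $i=1,\ldots,d$, reads as follows.
\begin{itemize}
\item[{\bf (A2)}]
\begin{itemize}
\item[(i)] $\rho(B)<1$,
\item[(ii)] $E\sqrt{X_{0,i}}<\infty$,
\item[(iii)] $\sup_{t\in\N}E\big|\sqrt{Z_{t,i}}-E\sqrt{Z_{t,i}}\big|<\infty$.
\end{itemize}
\end{itemize}

\begin{thm}
\label{T2}
Under (\ref{m2}) and (A2), the process $(X_t)_{t\in\N_0}$ is absolutely regular, and
\[
\beta^X(n)\,=\,O(\kappa^n)\qquad\mbox{for every }\kappa>\sqrt{\rho(B)}.
\]
\end{thm}

By (\ref{compare}) with $A=0$, this contains Theorem~2.3 of \citet{DNT23}, which requires
$\rho(\sqrt{B})<1/2$ and $\kappa>2\rho(\sqrt{B})$. For $d=1$, the range $B<1/4$ is extended to $B<1$.

\begin{rem}
(i) The value $\rho(M)=1$ cannot be allowed. Let $d=1$ and $Z_t=0$. In model (\ref{m1}), take $A=1$, $B=0$ and
$\lambda_0\sim\Bin(1,1/2)$; in model (\ref{m2}), take $B=1$ and $X_0\sim\Bin(1,1/2)$. In both cases
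$P(X_0=0,X_n=0)-P(X_0=0)P(X_n=0)$ is positive and does not depend on $n\geq1$.

(ii) For covariates with bounded means, Theorems~2.2 and~2.4 of \citet{DNT23} give every rate $\kappa>\rho(M)$,
and the first of them allows the Poisson components to be linked by a copula.
These complementary results are not reproved here. Our argument uses (\ref{super}), which need not hold for copula models.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume the hypotheses of either theorem and use the notation (\ref{state}).
It suffices to consider $\sqrt{\rho(M)}<\kappa<1$. With $\one=(1,\ldots,1)^T$, define
\[
w^T\,=\,\sum_{s=0}^\infty\kappa^{-2s}\,\one^TM^s,\qquad
h(x,y)\,=\,\Big(\sum_{i=1}^d w_i\big(\sqrt{x_i}-\sqrt{y_i}\big)^2\Big)^{1/2}.
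\]
The series converges because $\rho(M)<\kappa^2$. Componentwise, $w\geq\one$ and
$w^TM=\kappa^2(w-\one)^T\leq\kappa^2w^T$. The weighted Hellinger distance $h$ is a metric on $[0,\infty)^d$.
We write $W=w_1+\cdots+w_d$.

\begin{lem}
\label{L1}
$\displaystyle H:=\sup_{k\in\N_0}E\,h(S_k,S_k')<\infty$.
\end{lem}

\begin{proof}
For $a_j,b_j\geq0$, the reverse triangle inequality for the Euclidean norm says that
$\big(\sqrt{\sum_ja_j}-\sqrt{\sum_jb_j}\big)^2\leq\sum_j\big(\sqrt{a_j}-\sqrt{b_j}\big)^2$.
This gives two familiar properties of Hellinger distances, namely $h(x+u,y+v)\leq h(x,y)+h(u,v)$ and
\[
h(Mx,My)^2\,\leq\,\sum_{i,j}w_iM_{ij}\big(\sqrt{x_j}-\sqrt{y_j}\big)^2\,\leq\,\kappa^2h(x,y)^2.
\]
Since $S_t=U_t+Z_t$, the triangle inequality now yields
\begin{equation}
\label{rec}
h(S_t,S_t')\,\leq\,\kappa\,h(S_{t-1},S_{t-1}')+h(U_t,MS_{t-1})+h(U_t',MS_{t-1}')+h(Z_t,Z_t').
\end{equation}

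Given $\F_{t-1}$, the variable $U_{t,i}$ has mean $\mu=(MS_{t-1})_i$. Its variance is $\sum_jB_{ij}^2S_{t-1,j}$
in model (\ref{m1}) and $\sum_jB_{ij}(1-B_{ij})S_{t-1,j}$ in model (\ref{m2}), hence at most $K\mu$ with
$K=1+\max_{i,j}B_{ij}$. If $\mu>0$, then $(\sqrt{U_{t,i}}-\sqrt{\mu})^2\leq(U_{t,i}-\mu)^2/\mu$,
and if $\mu=0$, then $U_{t,i}=0$. Therefore $E\,h(U_t,MS_{t-1})^2\leq KW$. Moreover,
\[
E\,h(Z_t,Z_t')\,\leq\,2\sum_{i=1}^d\sqrt{w_i}\;E\big|\sqrt{Z_{t,i}}-E\sqrt{Z_{t,i}}\big|,
\]
which is bounded in $t$ by condition (iii). So (\ref{rec}) gives
$E\,h(S_t,S_t')\leq\kappa\,E\,h(S_{t-1},S_{t-1}')+c$ with a finite constant $c$,
and thus $H\leq E\,h(S_0,S_0')+c/(1-\kappa)$.

Finally, $E\,h(S_0,S_0')\leq2\sum_i\sqrt{w_i}\,E\sqrt{S_{0,i}}$ is finite. In model (\ref{m2}) this is (A2)(ii).
In model (\ref{m1}), subadditivity and concavity of the square root give
$E\sqrt{\lambda_{1,i}}\leq\sum_j(\sqrt{A_{ij}}+\sqrt{B_{ij}})E\sqrt{\lambda_{0,j}}+E\sqrt{Z_{0,i}}<\infty$.
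\end{proof}

\begin{lem}
\label{L2}
Let $q=W\kappa^{2n-2}$. For all states $x$ and $y$,
\[
d_{TV}(Q_x,Q_y)\,\leq\,q+d\sqrt{2q}\,\big(1+h(x,y)\big).
\]
\end{lem}

\begin{proof}
We may assume that $q\leq1/2$, since the bound exceeds one otherwise.
Consider a run without covariates from a state $u\in[0,1]^d$. By (\ref{mean}), $ES_{k+r}=M^ru$.
Hence $EX_{k+r}$ equals $M^{r-1}u$ in model (\ref{m1}) and $M^ru$ in model (\ref{m2}).
The counts are non-negative integers, so Markov's inequality gives
\begin{equation}
\label{atom}
1-Q_u(\{0\})\,\leq\,\sum_{r\geq n}\one^TEX_{k+r}\,\leq\,\sum_{s\geq n-1}\one^TM^su
\,\leq\,\kappa^{2n-2}\,w^Tu\,\leq\,q.
\end{equation}
Let $e_1,\ldots,e_d$ be the unit vectors and $\lfloor x\rfloor$ the vector of integer parts of $x$. By (\ref{super}),
\[
Q_x\,=\,Q_{x-\lfloor x\rfloor}*Q_{e_1}^{*\lfloor x_1\rfloor}*\cdots*Q_{e_d}^{*\lfloor x_d\rfloor},
\]
and likewise for $Q_y$. We compare these products factor by factor, using (\ref{conv}).
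By (\ref{atom}), $Q_{x-\lfloor x\rfloor}$ and $Q_{y-\lfloor y\rfloor}$ both have mass at least $1-q$ at zero,
so their distance is at most $q$. Again by (\ref{atom}), Lemma~\ref{L3} below applies to each $Q_{e_j}$. Thus
\[
d_{TV}(Q_x,Q_y)\,\leq\,q+\sqrt{2q}\,\sum_{j=1}^d\Big|\sqrt{\lfloor x_j\rfloor}-\sqrt{\lfloor y_j\rfloor}\Big|.
\]
Since $0\leq\sqrt{a}-\sqrt{\lfloor a\rfloor}\leq1$ for $a\geq0$, and $w_j\geq1$,
each term of the sum is at most $1+h(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
We insert Lemma~\ref{L2} into (\ref{beta}) and apply Lemma~\ref{L1}. For all $k\in\N_0$ and $n\in\N$,
\[
\beta^X(k,n)\,\leq\,W\kappa^{2n-2}+d\sqrt{2W}\,(1+H)\,\kappa^{n-1}.
\]
The right-hand side does not depend on $k$ and is $O(\kappa^n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary result}
\label{S4}
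%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If a distribution has an atom at zero, then its convolution powers of orders $m-1$ and $m$ are at distance
$O(m^{-1/2})$. This is classical; see \citet{FW73} for an operator version.
We need the dependence on the size of the atom and therefore include a proof, for which no novelty is claimed.

\begin{lem}
\label{L3}
Let $\nu$ be a distribution on $G$ with $\nu(\{0\})\geq1-q\geq1/2$. Then
\[
d_{TV}\big(\nu^{*a},\nu^{*b}\big)\,\leq\,\sqrt{2q}\;\big|\sqrt{a}-\sqrt{b}\big|\qquad\mbox{for all }a,b\in\N_0,
\]
where $\nu^{*0}$ is the point mass at zero.
\end{lem}

\begin{proof}
Let $p=\nu(\{0\})$ and $m\in\N$. Let $\xi_1,\ldots,\xi_m$ be independent with law $\nu$, and let $N\sim\Bin(m,p)$ be the
number of indices $l$ with $\xi_l=0$. For a measurable set $C$, let $I$ be the indicator of $\{\xi_1+\cdots+\xi_m\in C\}$.
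Then $EI=\nu^{*m}(C)$, and $P(I=1,\,\xi_l=0)=p\,\nu^{*(m-1)}(C)$ for every $l$.
Summing over $l$ gives $E[NI]=mp\,\nu^{*(m-1)}(C)$. Since $\var(I)\leq1/4$, the Cauchy--Schwarz inequality yields
\[
\big|\nu^{*(m-1)}(C)-\nu^{*m}(C)\big|\,=\,\frac{|\cov(N,I)|}{mp}
\,\leq\,\sqrt{\frac{1-p}{p}}\;\frac{1}{2\sqrt{m}}\,\leq\,\sqrt{2q}\,\big(\sqrt{m}-\sqrt{m-1}\big).
\]
For $a<b$, it remains to sum over $m=a+1,\ldots,b$.
\end{proof}

\end{document}
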